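# The Full Dependence Between Spectra in Time-Dependent Disordered Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brézin and Zee computed the smoothed correlation between the eigenvalue densities of a random matrix at two times. We show that their formula accounts for all of the dependence between the spectra, including that seen by nonlinear or microscopic observables. For Gaussian matrices with arbitrary time dependence, we determine the joint law of all eigenvalues at several fixed times, with vanishing error in total variation. We find the mutual information between two spectra to leading order on every time scale other than $1/N$. For non-Gaussian ensembles under Langevin dynamics, it equals $(48t)^{-1}\int d\mu/\rho(\mu)$ to leading order when $1/N\ll t\ll1$.

## I. Introduction

Let $\varphi$ be an $N\times N$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix with distribution

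$$\frac1Z\,e^{-\frac{\beta N}{2}\operatorname{Tr}V(\varphi)}\,d\varphi, \tag{1.1}$$

where $V$ is an even polynomial with $V''\ge c_0>0$. Write $\lambda=(\lambda_1<\dots<\lambda_N)$ for the spectrum and $Q$ for its law. The limiting density is $\rho(\mu)=\pi^{-1}P(\mu)\sqrt{a^2-\mu^2}$, with $P>0$ on $[-a,a]$.

We consider two kinds of time dependence. The *Gaussian model* is that of Brézin and Zee [1]. Here $V=\mu^2/2$, so $a=2$, and $\varphi(t)$ is a Gaussian process. Its covariance at times $t,t'$ is $e^{-u(t-t')}$ times the equal-time covariance. The function $u$ is arbitrary, so the process need not be Markov.

In the *trace class model*, $V$ is general and $\varphi(t)$ is the stationary solution of

$$d\varphi=-V'(\varphi)\,dt+\sqrt{4/\beta N}\,dB, \tag{1.2}$$

where $B$ is Brownian motion for the norm $(\operatorname{Tr}\varphi^2)^{1/2}$. For $V=\mu^2/2$ this is the Gaussian model with $u=|t|$.

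The following is known.

**(1.)** Let $T_k$ be the Chebyshev polynomials, and define the modes

$$x_k(\lambda)=\sqrt{2\beta/k}\,\Big(\sum_iT_k(\lambda_i/2)-\mathbb E\sum_iT_k(\lambda_i/2)\Big).$$

Expanded in these modes, the main formula of [1], Eq. (2.18) there, reads

$$\mathbb E\,x_k(\lambda(t))\,x_{k'}(\lambda(t'))\to\delta_{kk'}\,e^{-ku(t-t')}. \tag{1.3}$$

Borodin [3, Theorem 2′ and Proposition 3] proved that any finite family of modes converges in law to a centered Gaussian vector with this covariance. His theorem allows any time correlation with nonnegative values. Earlier cases are in [2,4].

**(2.)** Linear statistics under (1.2) have been studied for general $V$ [5,6] and on mesoscopic scales [7,8].

**(3.)** For Hermitian Markov dynamics, correlation functions are determinantal [9]. Multi-time asymptotics for statistics with logarithmic and jump singularities were obtained by Bourgade and Falconet [10] and by Keles [11].

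**(4.)** Figalli and Guionnet [12] expanded the full joint eigenvalue density of several matrices at sufficiently weak coupling.

Items (1)–(3) concern particular observables. They bound the dependence between two spectra from below, but do not exclude further dependence among the $N$ eigenvalues. Our results exclude it.

Fix times $t_1,\dots,t_p$ in the Gaussian model. Assume that the matrix $R_{nn'}=e^{-u(t_n-t_{n'})}$ is positive definite, and let $R^{\circ k}$ be its entrywise $k$-th power. Let $L_N$ be the density of the joint law of the $p$ spectra with respect to $Q^{\otimes p}$. For $x_k\in\mathbb R^p$ set

$$G_K=\prod_{k=1}^K(\det R^{\circ k})^{-1/2}\exp\Big[-\tfrac12\,x_k\cdot\big((R^{\circ k})^{-1}-1\big)x_k\Big].$$

Let $\gamma$ denote the law of independent standard Gaussian coordinates. Since $R^{\circ k}\to1$ exponentially, Kakutani's theorem shows that $G_K$ converges in $L^1(\gamma)$ to a density $G>0$.

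**Theorem 1.** *For every bounded continuous function $h$ of finitely many modes of the $p$ spectra,*

$$\limsup_{N\to\infty}\|L_N-h\|_{L^1(Q^{\otimes p})}\le\|G-h\|_{L^1(\gamma)}. \tag{1.4}$$

*The joint law and the product law are mutually contiguous, and*

$$\int L_N\log L_N\,dQ^{\otimes p}\to-\frac12\sum_{k\ge1}\log\det R^{\circ k}. \tag{1.5}$$

The right side of (1.4) is arbitrarily small for $h=\min(G_K,M)$ with $K$ and $M$ large. Thus (1.3) and the one-time law determine the probability of every event about the $pN$ eigenvalues, up to a uniformly small error. No weak-coupling assumption is made.

Next we let the time separation depend on $N$. Let $I_N$ be the Shannon mutual information between $\lambda(0)$ and $\lambda(t)$. In the Gaussian model it depends on $t$ only through $u=u(t)$. Put

$$\Psi(s)=-\tfrac12\log(1-e^{-2s}),\qquad S_N(u)=\sum_{k=1}^N\Psi(ku).$$

This is the information that $N$ independent Gaussian modes with the correlations (1.3) would carry.

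**Theorem 2.** *In the Gaussian model, $I_N/S_N(u_N)\to1$ for every sequence $u_N>0$ with $Nu_N\to\infty$ or $Nu_N\to0$. If $Nu_N$ stays in a compact subset of $(0,\infty)$, both quantities are of order $N$.*

In particular $I_N\sim\pi^2/24u$ for $1/N\ll u\ll1$, while $I_N\sim\frac N2\log(1/Nu)$ for $u\ll1/N$. The smoothed formula therefore gives the total dependence down to the time scale $1/N$, and fails to give it below that scale.

**Theorem 3.** *In the trace class model, if $t\to0$ and $Nt\to\infty$, then*

$$t\,I_N(t)\to\frac{\pi^2}{24}K_V,\qquad K_V=\frac1{2\pi^2}\int_{-a}^a\frac{d\mu}{\rho(\mu)}. \tag{1.6}$$

For $V=\mu^2/2$ we have $K_V=1$. None of these limits depends on $\beta$.

Of the earlier work, [12] is closest to Theorem 1, and its expansion should yield a statement of that kind when $R$ is near the identity. Information distances for the Dyson–Ornstein–Uhlenbeck process were studied near the mixing time in [13]. General decay bounds for mutual information along Langevin dynamics appear in [14]. We know of no earlier form of Theorem 2 or 3.

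Section II proves Theorem 1. Section III bounds the information by the spectrum of a Hessian. Section IV proves Theorem 3, and Section V proves Theorem 2. Two technical points are treated in the Appendix.

## II. JOINT LAW AT SEVERAL TIMES

We begin with two matrices of correlation $r\in(0,1)$. Let $M_r(\lambda',\lambda)$ be the density of their spectra with respect to $Q\otimes Q$. It is the kernel of the operator

$$F\mapsto\mathbb E_\xi F\big(r\varphi+\sqrt{1-r^2}\,\xi\big)$$

on conjugation-invariant functions, where $\xi$ is an independent copy of $\varphi$.

This operator acts as $r^j$ on the $j$-th Wiener chaos. Wick ordering identifies the invariant part of that chaos with the invariant homogeneous polynomials of degree $j$. The invariant polynomials are freely generated by $\operatorname{Tr}\varphi,\dots,\operatorname{Tr}\varphi^N$. This gives the familiar spectrum of the Calogero model [15], and hence

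$$\|M_r\|^2_{L^2(Q\otimes Q)}=\prod_{k=1}^N(1-r^{2k})^{-1}. \tag{2.1}$$

Let $\mathcal M_K(x',x)$ be the density, relative to $\gamma$, of $K$ independent standard Gaussian pairs with correlations $r,\dots,r^K$. A pair with correlation $r^k$ contributes $(1-r^{2k})^{-1}$ to the squared $L^2$ norm. So $\mathcal M_K$ converges in $L^2(\gamma)$ to a kernel $\mathcal M$, and by (2.1),

$$\|M_r\|_2\to\|\mathcal M\|_2.$$

This convergence of norms upgrades the central limit theorem. Given $\delta>0$, choose $K$ and a continuous compactly supported function $w$ of the first $K$ modes with $0\le w\le\mathcal M_K$ and $\|\mathcal M-w\|_2\le\delta$. Write $w_N(\lambda',\lambda)=w(x(\lambda'),x(\lambda))$. By item (1),

$$\|M_r-w_N\|_2^2=\|M_r\|_2^2-2\!\int\! w_NM_r+\!\int\! w_N^2\ \longrightarrow\ \|\mathcal M-w\|_2^2\le\delta^2. \tag{2.2}$$

Now take $p$ times. Choose $r<1$ so close to $1$ that $R=r^2R'+(1-r^2)1$ with $R'$ positive definite. The matrix $R'$ has unit diagonal and nonnegative entries. In law,

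$$\varphi(t_n)=r\psi_n+\sqrt{1-r^2}\,\xi_n,$$

where the $\psi_n$ have correlation matrix $R'$, and the $\xi_n$ are independent of each other and of the $\psi_n$. Let $\lambda'^{(n)}$ be the spectrum of $\psi_n$. Then

$$L_N=\mathbb E'\prod_{n=1}^pM_r(\lambda'^{(n)},\lambda^{(n)}),\qquad G=\mathbb E'\prod_{n=1}^p\mathcal M(x'^{(n)},x^{(n)}). \tag{2.3}$$

In the second formula the $x'_k$ are independent Gaussian vectors with covariances $R'^{\circ k}$. It holds because $R^{\circ k}=r^{2k}R'^{\circ k}+(1-r^{2k})1$.

Define $\tilde L_N$ and $g$ by replacing $M_r$ with $w_N$ and $\mathcal M$ with $w$ in (2.3). Weak convergence is uniform over bounded equicontinuous families. Item (1) therefore gives

$$\sup_{\lambda'}\int w_N(\lambda',\lambda)\,dQ(\lambda)\le1+o(1),\qquad \sup|\tilde L_N-g|\to0,$$

where $g$ is evaluated at the modes of the spectra.

Replace the factors in (2.3) one at a time and use (2.2). This yields

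$$\|L_N-\tilde L_N\|_1\le p\delta+o(1),\qquad\|G-g\|_1\le p\delta.$$

The function $|g-h|$ is bounded and continuous, so its $Q^{\otimes p}$-integral converges to its $\gamma$-integral. The left side of (1.4) is thus at most $\|G-h\|_1+2p\delta$. Letting $\delta\to0$ proves (1.4).

It follows that $L_N$ converges in distribution, under $Q^{\otimes p}$, to $G$. Since $G>0$ and $\int G\,d\gamma=1$, Le Cam's first lemma gives mutual contiguity.

For (1.5) we need uniform integrability. Write $L_N=\prod_n\ell_n$, where $\ell_n$ is the conditional density of $\lambda^{(n)}$ given the preceding spectra. We have

$$\ell_n(\cdot)=\mathbb E\big[M_r(\lambda'^{(n)},\cdot)\mid\lambda^{(1)},\dots,\lambda^{(n-1)}\big].$$

By Jensen's inequality, the mean of $\ell_n$ under the joint law is at most $\|M_r\|_2^2\le\|\mathcal M\|_2^2$. Hölder's inequality under the joint law then gives

$$\int L_N^{1+1/p}\,dQ^{\otimes p}\le\|\mathcal M\|_2^2.$$

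Hence $\int L_N\log L_N\to\int G\log G$, which is the right side of (1.5). This proves Theorem 1.

## III. Information and the Hessian

Formula (2.1) and Jensen's inequality give $I_N\le2S_N$. At short times this is too large by a factor of two, and it is unavailable for general $V$. We use the following auxiliary estimate instead.

Its proof combines the Bakry–Émery calculus [16], in matrix form as in [17], with a comparison argument. Its formal limit as $t\to0$ is the inverse logarithmic Sobolev inequality of [18].

**Lemma.** *Let $U$ be smooth on $\mathbb R^d$, with $0<c\le\nabla^2U\le c'$ and bounded higher derivatives. Let $X_t$ be the stationary diffusion with generator $\mathcal L=\Delta-\nabla U\cdot\nabla$, and put $A=\nabla^2U(X_0)$. Then*

$$I(X_0;X_t)\le\mathbb E\operatorname{Tr}\Psi(tA). \tag{3.1}$$

**Reduction to a finite observation.** Mutual information is a supremum over finite partitions and is lower semicontinuous. It therefore suffices to bound the information $J(t)$ between $X_0$ and a label $\alpha$ drawn with probability $g_\alpha(X_t)$. Here the finitely many $g_\alpha$ are smooth, positive and constant outside a compact set, and they sum to one.

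Let $P_s$ be the semigroup, and put

$$p_\alpha=P_sg_\alpha,\qquad F_s=\sum_\alpha\frac{\nabla p_\alpha\nabla p_\alpha^T}{p_\alpha}.$$

These functions have bounded spatial derivatives, locally uniformly in $s\ge0$. Differentiating the entropy gives

$$J(t)=\int_t^\infty\mathbb E\operatorname{Tr}F_s\,ds. \tag{3.2}$$

Since $(\partial_s-\mathcal L)\nabla p_\alpha=-A\nabla p_\alpha$,

$$(\partial_s-\mathcal L)F=-2\sum_\alpha p_\alpha(\nabla^2\log p_\alpha)^2-AF-FA.$$

Also $\sum_\alpha p_\alpha\nabla^2\log p_\alpha=-F$. Convexity of the matrix square gives

$$(\partial_s-\mathcal L)F\le-2F^2-AF-FA. \tag{3.3}$$

**A scalar comparison.** The function

$$f_s(\omega)=\frac{\omega}{e^{2s\omega}-1}$$

decreases in $\omega$, solves $\partial_sf=-2f(f+\omega)$, and satisfies $\int_t^\infty f_s(\omega)\,ds=\Psi(t\omega)$.

Fix $t$. For $0<s\le t$ define $\chi_s$ on $[f_s(c'),f_s(c)]$ by

$$\chi_s(f_s(\omega))=\frac{\sinh^2s\omega}{\sinh^2t\omega},$$

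and extend it by constants to $[0,\infty)$. Because $x\coth x$ increases, $\chi_s$ is nondecreasing. Moreover $0<\chi_s\le s^2/t^2$ and $\chi_t=1$.

Let $\Phi_s(z)=\int_0^z\chi_s$. It is convex in $z$ and $C^1$ in $(s,z)$. Set

$$H_s(z,\omega)=\partial_s\Phi_s(z)-2z(z+\omega)\chi_s(z).$$

We claim that for $z\ge0$ and $\omega\in[c,c']$,

$$H_s(z,\omega)\le H_s(f_s(\omega),\omega)=\frac d{ds}\Phi_s(f_s(\omega)). \tag{3.4}$$

Let $b\in[c,c']$ be the value for which $f_s(b)$ is closest to $z$. At fixed $b$,

$$\frac d{ds}\log\chi_s(f_s(b))=2b\coth sb=2(2f_s(b)+b).$$

Consequently

$$\partial_zH_s=\begin{cases}2(b-\omega)(\chi_s+z\chi_s'),&f_s(c')<z<f_s(c),\\[2pt] 2\chi_s\,[\,2(f_s(b)-z)+b-\omega\,],&z\notin[f_s(c'),f_s(c)].\end{cases}$$

This is nonnegative for $z<f_s(\omega)$ and nonpositive for $z>f_s(\omega)$, which proves (3.4).

**Passage to matrices.** Convexity of $\operatorname{Tr}\Phi_s$ gives

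$$\operatorname{Tr}\Phi_s(F(X_h))-\operatorname{Tr}\Phi_s(F(X_0))\ge\operatorname{Tr}\big[\chi_s(F(X_0))\big(F(X_h)-F(X_0)\big)\big].$$

The left side has mean zero by stationarity. Dividing by $h$ and letting $h\to0$ shows that $\mathbb E\operatorname{Tr}\chi_s(F)\mathcal LF\le0$.

Let $(z_i,e_i)$ and $(\omega_j,e'_j)$ be the eigenpairs of $F_s$ and $A$. Since $\chi_s(F)\ge0$, (3.3) and (3.4) give

$$\frac d{ds}\mathbb E\operatorname{Tr}\Phi_s(F_s)\le\mathbb E\sum_{i,j}(e_i\cdot e_j')^2H_s(z_i,\omega_j)\le\frac d{ds}\mathbb E\operatorname{Tr}\Phi_s(f_s(A)).$$

As $s\to0$ we have $\Phi_s(F_s)\to0$, while $\Phi_s(f_s(A))\ge0$. At $s=t$, $\Phi_t(z)=z$. Integration therefore yields $\mathbb E\operatorname{Tr}F_t\le\mathbb E\operatorname{Tr}f_t(A)$ for every $t$. Together with (3.2), this proves the lemma.

**Application to the eigenvalues.** Under (1.2), the vector $y=\sqrt{\beta N/2}\,\lambda$ is a diffusion of this form, with

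$$U=\frac{\beta N}2\sum_iV(\lambda_i)-\beta\sum_{i<j}\log(y_j-y_i).$$

Its Hessian, familiar from [19], is given by

$$v\cdot Av=\sum_iV''(\lambda_i)v_i^2+\frac2N\sum_{i<j}\frac{(v_i-v_j)^2}{(\lambda_i-\lambda_j)^2}. \tag{3.5}$$

The Appendix shows that (3.1) remains true for this singular $U$. Let $n(\omega)$ be the number of eigenvalues of $A$ that are at most $\omega$. Then (3.1) becomes

$$I_N(t)\le\int_0^\infty\frac{\mathbb E\,n(s/t)}{e^{2s}-1}\,ds. \tag{3.6}$$

## IV. SHORT TIMES IN THE TRACE CLASS

We use two results of Bourgade, Mody and Pain [20, Theorem 1.1 and Corollary 1.6], whose hypotheses hold for our $V$. Write

$$S(z)=\sum_i\frac1{\lambda_i-z}-N\int\frac{\rho(\mu)\,d\mu}{\mu-z}.$$

There is $\eta_0>0$ such that, for $|\mu|\le a$, $0<\eta\le\eta_0$ and $0\le x\le N^{2/3}$,

$$\|S(\mu+i\eta)\|_2\le C/\eta,\qquad\mathbb P\big(\|\varphi\|>a+xN^{-2/3}\big)\le Ce^{-cx^{3/4}}. \tag{4.1}$$

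Here $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

For an interval $J\subset[-a,a]$, let $\mathcal N(J)$ be the number of eigenvalues in $J$, and let $m(J)=N\int_J\rho$. The Appendix derives from (4.1) that

$$\|\mathcal N(J)-m(J)\|_2\le C\log(2+N|J|). \tag{4.2}$$

We shall prove

$$\mathbb E\,n(\omega)\le C\omega\quad\text{for all }\omega>0\text{ and all }N, \tag{4.3}$$

$$\limsup\ \mathbb E\,n(\omega)/\omega\le K_V\quad\text{if }\omega\to\infty,\ \omega/N\to0. \tag{4.4}$$

Since $\int_0^\infty s\,(e^{2s}-1)^{-1}ds=\pi^2/24$, these estimates and (3.6) give the upper bound in Theorem 3 by dominated convergence.

Let $q_J$ be the part of the double sum in (3.5) with both eigenvalues in $J$. Let $n_J(\omega)$ count its eigenvalues up to $\omega$, as a form on those coordinates. For any family of disjoint intervals, the min-max principle bounds $n(\omega)$ by $\sum_Jn_J(\omega)$ plus the number of $\lambda_i$ not covered.

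**Proof of (4.3).** We may assume $\omega\ge c_0$, since otherwise $n(\omega)=0$. Put $M=\lceil C_0\omega\rceil$, with $C_0$ large. Cut $[-a,a]$ at the points $a\cos(\pi j/M)$, and extend the two outer intervals outward by $M^{-2}$.

The $j$-th interval from the nearer edge has length $\ell_j\asymp j/M^2$ and mass $m_j\asymp Nj^2/M^3$. If it holds $k$ eigenvalues, then

$$q_J(v)\ge\frac{2k}{N\ell_j^2}\,|v|^2\qquad\text{when }\sum_iv_i=0.$$

For $k\ge m_j/2$ the coefficient is at least $cM>\omega$, so $n_J\le1$. Otherwise $n_J\le m_j/2$. Chebyshev's inequality, (4.2) and the bound $N\ell_j\le Cm_jM/j$ give

$$\mathbb E\,n_J\le1+\min\Big(m_j,\ \frac{C\log^2(2+N\ell_j)}{m_j}\Big)\le C\log^2\frac{2M}j. \tag{4.5}$$

The sum over $j$ is $O(M)$.

The expected number of uncovered eigenvalues is at most $C\sqrt\omega$. For $\omega\ge\log^2N$ this follows from (4.2) with $J=[-a,a]$. For smaller $\omega$ it follows from the tail bound in (4.1). This proves (4.3).

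**Proof of (4.4).** Fix $\delta>0$. By (4.5), the intervals with $j\le\delta M$ contribute at most

$$C\omega\int_0^\delta\log^2(2/x)\,dx.$$

On the remaining central interval, $\rho$ is bounded below. Fix a small $\varepsilon$ and a large integer $L$. Divide the central interval into blocks, each made of $L$ cells of width $b=(1+o(1))\varepsilon/\omega$.

For a block $J$, let $\rho_J$ be the density at its left endpoint, and put $m=N\rho_Jb$. Then $m\to\infty$. Call the block good if every cell holds between $(1-\varepsilon)m$ and $(1+\varepsilon)m$ eigenvalues.

By (4.2), a block is bad with probability $O(m^{-2}\log^2m)$. Moreover

$$\mathbb E\big[\mathcal N(J)1_{\rm bad}\big]\le m(J)\,\mathbb P({\rm bad})+\|\mathcal N(J)-m(J)\|_2\,\mathbb P({\rm bad})^{1/2}\to0$$

uniformly in $J$. There are $O(\omega)$ blocks, so the bad ones contribute $o(\omega)$.

In a good block, let $\bar v\in\mathbb R^L$ be the vector of cell averages of $v$. Let $\Sigma$ be the sum of squared deviations from those averages. Points in cells $\alpha,\alpha'$ are at most $(|\alpha-\alpha'|+1)b$ apart. Hence

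$$q_J(v)\ge\frac{2\rho_J(1-\varepsilon)}b\big[\Sigma+(1-\varepsilon)m\,\bar v\cdot\mathcal T\bar v\big],\qquad|v|^2\le\Sigma+(1+\varepsilon)m|\bar v|^2,$$

where

$$\bar v\cdot\mathcal T\bar v=\sum_{\alpha<\alpha'}\frac{(\bar v_\alpha-\bar v_{\alpha'})^2}{(\alpha'-\alpha+1)^2}.$$

For small $\varepsilon$ the prefactor $2\rho_J(1-\varepsilon)/b$ exceeds $\omega$. So $n_J(\omega)$ is at most the number of eigenvalues of $\mathcal T$ up to

$$\tau=\frac{(1+\varepsilon)\,\omega b}{2\rho_J(1-\varepsilon)^2}.$$

Apart from a diagonal matrix of bounded Hilbert–Schmidt norm, $\mathcal T$ is the Toeplitz matrix with symbol

$$2\sum_{d\ge1}\frac{1-\cos d\xi}{(d+1)^2}.$$

This symbol is continuous, positive for $0<|\xi|\le\pi$, and asymptotic to $\pi|\xi|$ at zero. By Szegő's distribution theorem, the count is at most

$$(1+\varepsilon')\frac{L\tau}{\pi^2}=(1+\varepsilon'')\frac{\omega|J|}{2\pi^2\rho_J}.$$

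Here $\varepsilon',\varepsilon''\to0$ when first $L\to\infty$ and then $\varepsilon\to0$. The bound is uniform in $J$, because the count is monotone in $\tau$ and, for fixed $\varepsilon$, $\tau$ ranges over a compact subset of $(0,\infty)$. Summing over blocks and letting $\delta\to0$ proves (4.4).

**The lower bound.** We work with the matrix diffusion $X=\sqrt{\beta N/2}\,\varphi$, whose potential is smooth and uniformly convex. Write $\mathcal L$ and $P_s$ for its generator and semigroup. Let $k_s(X,\lambda)$ be the density of $\lambda(s)$ relative to $Q$, given $X(0)=X$. It depends on $X$ only through the spectrum.

For fixed $\lambda$, this density evolves in $X$ by the semigroup. De Bruijn's identity [16] therefore gives

$$I_N(t)\ge\int_t^\infty\mathcal J(s)\,ds,\qquad\mathcal J(s)=\mathbb E\,\big|\nabla_X\log k_s(X(0),\lambda(s))\big|^2. \tag{4.6}$$

Take linear statistics $Y_\alpha=\sqrt{\beta N/2}\operatorname{Tr}g_\alpha(\varphi)$, where $v_\alpha=g_\alpha'$ is smooth with compact support. Put

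$$D_\alpha=Y_\alpha(X(s))-P_sY_\alpha(X(0)),\qquad\Gamma_{\alpha\alpha'}=\nabla Y_\alpha\cdot\nabla Y_{\alpha'}=\sum_iv_\alpha(\lambda_i)v_{\alpha'}(\lambda_i),$$

with $\Gamma$ evaluated at time zero. Differentiation under the integral shows that $\mathbb E[D_\alpha\nabla\log k_s\mid X(0)]=\nabla P_sY_\alpha$. Expanding the nonnegative quantity $\mathbb E|\nabla\log k_s-\sum_\alpha c_\alpha D_\alpha\nabla Y_\alpha|^2$ gives

$$\mathcal J(s)\ge2\sum_\alpha c_\alpha\,\mathbb E\,\nabla Y_\alpha\cdot\nabla P_sY_\alpha-\sum_{\alpha,\alpha'}c_\alpha c_{\alpha'}\,\mathbb E\,\Gamma_{\alpha\alpha'}D_\alpha D_{\alpha'}. \tag{4.7}$$

*Choice of statistics.* Fix $\delta,\varepsilon,L,K$. Tile $[-a+\delta,a-\delta]$ by intervals $J$ of length $\ell=(1+o(1))Lt$. Let $\mu_J$ be the left endpoint of $J$, and $\rho_J=\rho(\mu_J)$.

By approximating sine functions, choose orthonormal $\psi_1,\dots,\psi_K\in C_c^\infty(0,1)$ with $\|\psi_k'\|_{L^2}\le(1+\varepsilon)\pi k$. For $\alpha=(J,k)$ put

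$$v_\alpha(\mu)=(N\rho_J\ell)^{-1/2}\,\psi_k\big((\mu-\mu_J)/\ell\big).$$

Consider the rescaled measure

$$\nu_J=(N\rho_J\ell)^{-1}\sum_{|\lambda_i|\le a}\delta_{(\lambda_i-\mu_J)/\ell}.$$

By (4.2), the mass it gives to a fixed bounded interval converges in $L^2$ to the length of that interval. Its masses on all unit intervals are bounded in $L^2$. Both statements are uniform in $J$. Thus $\Gamma$ is block diagonal, and $\|\Gamma_{\alpha\alpha'}-\delta_{\alpha\alpha'}\|_2\to0$ uniformly.

*Relaxation rates.* Bochner's identity, with $v=(v_\alpha(\lambda_i))_i$, gives

$$\mathbb E(\mathcal LY_\alpha)^2=\mathbb E\Big[v\cdot Av+\frac2{\beta N}\sum_iv_\alpha'(\lambda_i)^2\Big].$$

The last term contributes $O(1/N\ell^2)=o(1/\ell)$. The $V''$ term contributes $O(1)$, as do the pairs with one eigenvalue outside $[-a,a]$. What remains is at most

$$\frac{\rho_J}\ell\,\mathbb E\iint\Big(\frac{\psi_k(x)-\psi_k(x')}{x-x'}\Big)^2d\nu_J\,d\nu_J.$$

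The integrand is continuous and bounded by $C/(1+x^2+x'^2)$. It vanishes unless $x$ or $x'$ lies in $[0,1]$. So the expectation converges to the corresponding Lebesgue integral. By Plancherel's theorem and Cauchy–Schwarz, that integral is at most $2\pi\|\psi_k\|_{L^2}\|\psi_k'\|_{L^2}$. For large $N$ we obtain

$$\mathbb E(\mathcal LY_\alpha)^2\le\omega_\alpha\,\mathbb E\Gamma_{\alpha\alpha},\qquad\omega_\alpha=(1+2\varepsilon)\frac{2\pi^2\rho_Jk}{\ell}. \tag{4.8}$$

Set $c_\alpha=\omega_\alpha/(2\sinh s\omega_\alpha)$, which is at most $1/2s$.

*Removing the fluctuation of $\Gamma$.* Apply the Burkholder inequality to the martingale $P_{s-r}Y_\alpha(X(r))$, using $|\nabla P_rY|\le P_r|\nabla Y|$. It gives

$$\|D_\alpha\|_4^2\le Cs\,\|\Gamma_{\alpha\alpha}\|_2\le Cs.$$

There are $O(1/t)$ pairs $\alpha,\alpha'$ in a common block. Replacing $\Gamma$ by the identity in (4.7) therefore costs $o(1/st)$.

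*The diagonal terms.* By the spectral theorem there is a positive measure $\sigma_\alpha$ such that

$$\mathbb E\,\nabla Y_\alpha\cdot\nabla P_sY_\alpha=\int e^{-s\kappa}d\sigma_\alpha(\kappa),\qquad\mathbb ED_\alpha^2=\int\frac{1-e^{-2s\kappa}}\kappa\,d\sigma_\alpha(\kappa).$$

Its mass is $1+o(1)$. After normalization, its mean is at most $\omega_\alpha$, by (4.8). Dropping the index $\alpha$, each term of (4.7) is now $\int h\,d\sigma$, where

$$h(\kappa)=2ce^{-s\kappa}-c^2\int_0^{2s}e^{-r\kappa}dr.$$

Maximizing over $c$ shows that $h\le f_s$, with equality at $\kappa=\omega$. Hence $h'(\omega)=f_s'(\omega)<0$. Also

$$h''(\kappa)=ce^{-s\kappa}\Big[2s^2-c\int_0^{2s}r^2e^{(s-r)\kappa}dr\Big].$$

The bracket is concave in $\kappa$, is positive at zero because $c\le1/2s$, and tends to $-\infty$. So $h'$ first increases and then decreases to zero. Since $h'(\omega)<0$, the difference $h'(\kappa)-h'(\omega)$ has the sign of $\kappa-\omega$.

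Thus $h$ lies above its tangent at $\omega$, and this tangent has negative slope. It follows that $\int h\,d\sigma\ge(1+o(1))f_s(\omega)$.

*Summation.* Take $s=\tau t$ with $\tau$ fixed. The sum over blocks is a Riemann sum, so

$$\liminf t^2\mathcal J(\tau t)\ge\int_{-a+\delta}^{a-\delta}\frac{d\mu}L\sum_{k=1}^Kf_\tau\Big((1+2\varepsilon)\frac{2\pi^2\rho(\mu)k}L\Big).$$

Let $K\to\infty$, then $L\to\infty$, and finally $\varepsilon,\delta\to0$. The right side tends to

$$K_V\int_0^\infty f_\tau(\omega)\,d\omega=\frac{\pi^2K_V}{24\tau^2}.$$

Fatou's lemma in (4.6), over $\tau\ge1$, gives $\liminf tI_N(t)\ge\pi^2K_V/24$. This completes the proof of Theorem 3.

The equal-time smoothed correlation depends on $V$ only through the endpoint $a$ [1, Eq. (1.16)]. The coefficient $K_V$ does not have this property. For small $\varepsilon>0$, the choice

$$P(\mu)=\frac2{a^2}\Big(1-\varepsilon+\frac{4\varepsilon\mu^2}{a^2}\Big)$$

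comes from a convex quartic potential with endpoint $a$. It gives $K_V=a^2\big/\big(4\sqrt{(1-\varepsilon)(1+3\varepsilon)}\big)$.

## V. All Time Scales in the Gaussian Model

A pair of matrices with correlation $e^{-u}$ has the same law as the Ornstein–Uhlenbeck process at times $0$ and $u$. In particular $I_N(u)$ is nonincreasing in $u$. By passing to subsequences, it suffices to treat five cases.

**(1.) $u\to\infty$.** The traces form a Gaussian pair with correlation $e^{-u}$, independent of the traceless parts. They contribute exactly $\Psi(u)$. By Jensen's inequality and (2.1) without its first factor, the traceless parts contribute at most $2\sum_{k\ge2}\Psi(ku)=O(e^{-4u})$. So $I_N\sim\Psi(u)\sim S_N$.

**(2.) $u\to u_0\in(0,\infty)$.** Apply (1.5) with $p=2$. Monotonicity in $u$ and continuity of the limit allow $u$ to vary with $N$.

**(3.) $u\to0$ and $Nu\to\infty$.** Here $S_N\sim u^{-1}\int_0^\infty\Psi=\pi^2/24u$, and Theorem 3 applies with $K_V=1$.

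**(4.) $Nu\to0$.** Here $S_N=\frac N2\log(1/Nu)+O(N)$. In (3.6), use (4.3) for $s\le Nu$ and the bound $n\le N$ for larger $s$. This gives

$$I_N\le CN+N\Psi(Nu)=\frac N2\log\frac1{Nu}+O(N). \tag{5.1}$$

For the reverse inequality, write $I_N=\mathsf h(\lambda)-\mathsf h(\lambda(u)\mid\lambda(0))$, where $\mathsf h$ is differential entropy. We have $\mathsf h(\lambda)=(1-\beta\partial_\beta)\log Z_\beta$, where Mehta's integral [21] over ordered eigenvalues is

$$Z_\beta=\frac{(2\pi)^{N/2}}{N!}\Big(\frac{\beta N}2\Big)^{-\frac N2-\frac{\beta N(N-1)}4}\prod_{j=1}^N\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)}.$$

Stirling's formula gives $\mathsf h(\lambda)=-N\log N+O(N)$.

Each coordinate $y_i$ has gradient of length one. Reversibility therefore gives $\mathbb E(y_i(u)-y_i(0))^2\le2u$, and so $\mathbb E|\lambda(u)-\lambda(0)|^2\le4u/\beta$. The Gaussian maximum-entropy bound yields

$$\mathsf h(\lambda(u)\mid\lambda(0))\le\frac N2\log\frac uN+O(N).$$

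Hence $I_N\ge\frac N2\log(1/Nu)-O(N)$, which matches (5.1).

**(5.) $Nu\to\tau\in(0,\infty)$.** Clearly $S_N\asymp N$, and the inequality in (5.1) gives $I_N=O(N)$. Suppose that $I_N=o(N)$ along a subsequence. By monotonicity, $I_N(\tau_N/N)=o(N/\tau_N)$ for some $\tau_N\to\infty$ growing slowly enough. This contradicts Theorem 3.

This proves Theorem 2.

We have not determined the limit of $I_N/N$ in case (5). The total-variation statement is proved only at fixed times. Our non-Gaussian result concerns the dynamics (1.2). It does not cover the action in Eq. (2.1) of [1] with an anharmonic single-trace potential.

## Appendix

**Removing the singularity in (3.1).** Replace $V$ by $V_\varepsilon$, with

$$V_\varepsilon''=c_0+(V''-c_0)\theta_\varepsilon.$$

Replace $-\log s$ by a function $W_\varepsilon$ on $\mathbb R$, with $W_\varepsilon''=\tilde\theta_\varepsilon(s)/s^2$. The smooth compactly supported cutoffs $\theta_\varepsilon$ and $\tilde\theta_\varepsilon$ increase as $\varepsilon\downarrow0$. They equal one on $[-1/\varepsilon,1/\varepsilon]$ and $[\varepsilon,1/\varepsilon]$ respectively, and $\tilde\theta_\varepsilon$ is supported in $(0,\infty)$. Match values and first derivatives at $0$ for $V$, and at $1$ for the logarithm.

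The resulting $U_\varepsilon$ satisfies the hypotheses of the lemma. It increases to $U$ on the chamber $y_1<\dots<y_N$, and to $+\infty$ elsewhere. It equals $U$ on any given compact subset of the chamber once $\varepsilon$ is small.

The stationary laws therefore converge in total variation. For $\beta\ge1$ the eigenvalues do not collide [22], and they do not explode. Driving the processes with the same noise shows that the two-time laws also converge in total variation.

The left side of (3.1) is lower semicontinuous. The right side converges, because $\Psi(t\omega)$ is bounded and continuous for $\omega\ge c_0$. So (3.1) holds for $U$.

**Proof of (4.2).** We use Pleijel's contour argument [23]. First let $J=[\mu,\mu']$, with $1/N\le|J|\le\eta_0$. Integrate $S(z)$ along the polygon

$$\mu+i/N\ \to\ \mu+i|J|\ \to\ \mu'+i|J|\ \to\ \mu'+i/N.$$

By (4.1), the integral has $L^2$ norm at most $C\log(2+N|J|)$. Its imaginary part, divided by $\pi$, is the centered count with $1_J$ replaced by its Poisson smoothing at height $1/N$.

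At the endpoint $\mu$, the smoothing error is $-\pi^{-1}\arctan(1/x)$, where $x=N(\lambda-\mu)$. We have

$$\Big|\arctan\frac1x-\frac x{1+x^2}\Big|\le\frac C{1+x^2}.$$

The contribution of this error to the centered count is therefore at most $CN^{-1}|S(\mu+i/N)|+C$. By (4.1), this is bounded in $L^2$. The other endpoint is treated in the same way.

If $|J|<1/N$, then $\mathcal N(J)\le2\sum_i\big(1+N^2(\lambda_i-\mu)^2\big)^{-1}$, which is again bounded in $L^2$. An interval longer than $\eta_0$ is cut into boundedly many pieces.
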